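# Quantile paths and melded confidence intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melding builds a confidence interval for a function of several parameters from exact one-sample procedures, with no search over nuisance parameters. Fay, Proschan and Brittain conjectured that a melded interval attains its nominal coverage whenever its ingredients do. The finite-sample evidence has been mostly numerical, even for the difference of two proportions. We address the conjecture by following several discrete samples on the cumulative probability scale. A local balance equation leads to a joint quantile path that is constructed one breakpoint at a time. As a consequence, melded intervals have guaranteed coverage for every linear combination of any number of parameters whose one-sample procedures satisfy an interlacing condition. This covers differences, ratios and odds ratios of proportions, weighted sums of Poisson means, series-system reliability, and comparisons of survival probabilities under progressive censoring. A separate short argument shows that the Behrens–Fisher interval, which is the melded interval for normal means, is conservative. The unrestricted conjecture is false: a nominal 95% melded interval for a difference of medians can have coverage below 89%.

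*AMS subject classifications.* Primary 62F25; secondary 60E15, 62N01.

*Key words and phrases.* Behrens–Fisher problem, confidence distribution, exact inference, likelihood ratio order, quantile equality fraction, quantile path.

## 1. Introduction

Exact confidence intervals for one proportion go back to Clopper and Pearson (1934). Most studies, however, compare or combine several proportions, rates or survival probabilities, and so involve nuisance parameters. Conditioning removes them for an odds ratio or a ratio of Poisson means. In other cases an exact interval is usually obtained by maximizing a tail probability over the nuisance parameters [Buehler (1957), Chan and Zhang (1999)], which becomes impractical as the number of samples grows. Fay, Proschan and Brittain (2015) proposed a simple alternative, called melding. Each one-sample procedure is represented by random variables, and these are combined as if they were the parameters. The method is now used for two-sample binomial inference [Fay and Hunsberger (2021)] and in prevalence surveys [Bayer, Fay and Graubard (2023)]. What it lacks is a proof of coverage.

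Let $X$ be integer-valued, with a parameter $\theta$ in an open interval $\Theta$. Suppose that $\Pr_\theta(X\ge k)$ is continuous and nondecreasing in $\theta$. Define a variable $L_k$, with values in the closure of $\Theta$ in $[-\infty,\infty]$, by
$$
F_k(\theta)\equiv\Pr(L_k\le\theta)=\Pr\nolimits_\theta(X\ge k),\qquad \theta\in\Theta. \tag{1}
$$
The exact one-sample interval runs from the $\alpha$th quantile of $L_X$ to the $(1-\alpha)$th quantile of $L_{X+1}$. For a binomial proportion with $n$ trials, $L_k$ is Beta$(k,n-k+1)$, with $L_0=0$ and $L_{n+1}=1$.

Now take $m$ independent samples, with outcomes $X=(X_1,\dots,X_m)$ and variables $L_{i,k}$. The target is $\varphi=\sum_i c_i\theta_i$, with nonzero $c_i$. Using independent summands, put
$$
S^-(x)=\sum_{c_i>0}c_iL_{i,x_i}+\sum_{c_i<0}c_iL_{i,x_i+1},\qquad
S^+(x)=\sum_{c_i>0}c_iL_{i,x_i+1}+\sum_{c_i<0}c_iL_{i,x_i}. \tag{2}
$$
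The *melded interval* runs from an $\alpha$th quantile of $S^-(X)$ to a $(1-\alpha)$th quantile of $S^+(X)$, both computed with $X$ held fixed. Ratios, products and odds ratios are included by taking $\theta_i$ on a logarithmic or logit scale. The same recipe applies to other one-sample procedures, such as the $t$ interval and the sign-test interval.

Fay, Proschan and Brittain (2015) conjectured that each limit of a melded interval errs with probability at most $\alpha$ whenever this holds for the one-sample limits. They proved asymptotic correctness and reported extensive calculations. Finite-sample validity is known where melding reproduces a conditional procedure. This happens for a ratio of Poisson means, and for the hypothesis of equal proportions, where it gives Fisher's exact test [cf. Altham (1969)]. For two normal means, melding gives the interval of Behrens (1929) and Fisher (1935). Robinson (1976) found this interval to be conservative by computation, and Tang and Tsui (2007) obtained an approximate bound on its error rate. We know of no proof for this case, or for the melded intervals for a difference or ratio of two proportions.

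The closest finite-sample result is the proof by Vlassis and Thomas (2026) of a conjecture of Gaffke (2005) on testing a nonnegative mean. They compare the law of independent two-point variables with calibrated measures on chains, inserting one variable at a time. We borrow this plan of induction. Their test uses a single Dirichlet weighting of the pooled observations. A Poisson limit of it yields the lower melded limit for a positively weighted sum of Poisson means, but we do not see how to derive from it the case of separate binomial samples.

Our construction resembles the quantile calculus that Huang (2010) introduced for censored regression. That calculus indexes a distribution by cumulative probability and uses an equality fraction to record how much of an atom has been passed. The resulting quantile path is piecewise constant, obeys a balance equation, and can be traced from one breakpoint to the next by a local rule. We construct a path with similar features on the lattice of outcomes of several samples. This yields the first main result, which is guaranteed coverage for (2) under a condition that can be checked one sample at a time. The second is the resolution of two further cases of the conjecture: it is true for normal means and false for medians.

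Section 2 sets up the balance equation, and Section 3 constructs the joint quantile path. The coverage results are in Section 4, and Section 5 discusses what remains open. Proofs are given in Appendices A–E.

## 2. The balance equation

We call the sequence $(L_k)$ in (1) a *ladder*, and its members *cuts*. The *gap* $P_k=F_k-F_{k+1}$ is a function on the real line, and $P_k(\theta)=\Pr_\theta(X=k)$ on $\Theta$.

### 2.1. The one-sample case

Fix $\theta$. The right-continuous quantile function of $X$ and its equality fraction, in the sense of Huang (2010), are
$$
Q(\tau)=\max\{k:1-F_k(\theta)\le\tau\},\qquad
\xi(\tau)=\frac{\tau-1+F_{Q(\tau)}(\theta)}{P_{Q(\tau)}(\theta)},\qquad \tau\in(0,1).
$$
Hence
$$
F_{Q(\tau)}(\theta)=1-\tau+\xi(\tau)P_{Q(\tau)}(\theta)\ \ge\ 1-\tau. \tag{3}
$$
When $\tau$ is uniform, $Q(\tau)$ has the law of $X$, so (3) shows that the $p$-value $F_X(\theta)$ is valid. The fraction is the randomizer of Stevens (1950). We seek a version of (3) for several samples.

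For finite measures on the line, write $\mu\preceq\mu'$ if $\mu\otimes\mu'\ge\mu'\otimes\mu$ on $\{(s,t):s<t\}$. This is the likelihood ratio order. We identify a nonnegative function with the measure of which it is the density. For functions that are positive on a common interval and vanish outside it, $f\preceq g$ means that $g/f$ is nondecreasing there.

**Assumption 1 (Interlacing).** The outcomes form an interval of at least two integers, and each has positive probability for $\theta\in\Theta$. Every cut is either an infinite constant or is real-valued with a log-concave law $\mu_k$, a point mass being allowed. Whenever $L_k$ and $L_{k+1}$ are both real-valued,
$$
\mu_k\preceq P_k\preceq\mu_{k+1}. \tag{4}
$$

Condition (4) places the likelihood of an outcome between its two confidence distributions.

**Proposition 1.** *Assumption 1 holds in the following cases.*

(i) *$X$ is binomial with success probability $\pi$, and $\theta$ is $\pi$, $\log\pi$, $-\log(1-\pi)$ or $\log\{\pi/(1-\pi)\}$.*

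(ii) *$X$ is Poisson with mean $\lambda$, and $\theta$ is $\lambda$ or $\log\lambda$.*

(iii) *$X$ is the number of failures by a fixed time under progressive Type II censoring, with a continuous lifetime distribution, and $\theta$ is the cumulative hazard or the probability of failure at that time.*

**Remark 1.** In (iii), prescribed numbers of survivors are withdrawn at random after each failure. The cuts are then the variables of the beta product confidence procedure of Fay, Brittain and Proschan (2013).

**Remark 2.** Assumption 1 is preserved when $\theta$ is multiplied by a positive constant. It is also preserved when $(X,\theta)$ is replaced by $(-X,-\theta)$. In that case outcome $-k$ has cuts $-L_{k+1}$ and $-L_k$, and reflection reverses $\preceq$. So we may take every $c_i=1$ and consider the lower limit only.

### 2.2. Two-sample dynamics

Until Section 4 we work with *smooth* ladders. A smooth ladder has $\Theta=\mathbb R$ and outcomes $0,\dots,N$, where $N\ge1$. Its end cuts are $L_0=-\infty$ and $L_{N+1}=\infty$. The other cuts have everywhere positive log-concave densities $f_1,\dots,f_N$, all gaps are positive, and (4) holds.

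By log-concavity, $(1-F_1)/f_1$ is nonincreasing and $F_N/f_N$ is nondecreasing. A smooth ladder therefore satisfies
$$
P_0\preceq f_1\preceq P_1\preceq\cdots\preceq f_N\preceq P_N, \tag{5}
$$
in the sense of nondecreasing ratios.

Consider two independent samples with smooth ladders. The first has parameter $a$. The second has parameter $b$ and outcomes $0,\dots,M$, and its quantities carry a tilde. Put $\theta=a+b$. The melded $p$-value of outcome $(k,l)$ is
$$
p(k,l)=\Pr(L_k+\tilde L_l\le\theta).
$$
For $1\le k\le N$ and $1\le l\le M$, define a second cumulative probability,
$$
H(k,l)=\frac{\int_{-\infty}^{a}f_k(s)\tilde f_l(\theta-s)\,ds}{\int_{-\infty}^{\infty}f_k(s)\tilde f_l(\theta-s)\,ds}.
$$
This is the probability that $L_k\le a$ given $L_k+\tilde L_l=\theta$. On the border, set
$$
\begin{aligned}
&H(k,0)=0\quad(1\le k\le N+1), && H(N+1,l)=0\quad(0\le l\le M+1),\\
&H(0,l)=1\quad(1\le l\le M+1), && H(k,M+1)=1\quad(0\le k\le N).
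\end{aligned}
$$
With the convention $f_0=f_{N+1}=\tilde f_0=\tilde f_{M+1}=0$, let
$$
A(k,l)=\int_{-\infty}^{a}P_k(s)\tilde f_l(\theta-s)\,ds,\qquad
B(k,l)=\int_{-\infty}^{a}f_k(s)\tilde P_l(\theta-s)\,ds.
$$
Write $\bar A$ and $\bar B$ for the same integrals over the whole line. They are decrements of the $p$-value:
$$
\bar A(k,l)=p(k,l)-p(k+1,l)\quad(1\le l\le M),\qquad
\bar B(k,l)=p(k,l)-p(k,l+1)\quad(1\le k\le N). \tag{6}
$$
Finally, define
$$
\begin{aligned}
\nu(k,l)&=\{H(k+1,l+1)-H(k+1,l)\}\bar A(k,l)+\{H(k,l+1)-H(k+1,l+1)\}\bar B(k,l),\\
D_1(k,l)&=A(k,l)-H(k+1,l)\bar A(k,l),\\
D_2(k,l)&=H(k,l+1)\bar B(k,l)-B(k,l).
\end{aligned}
$$
A set of outcomes is *upper* if it is closed under increasing any coordinate.

**Proposition 2.** *For two smooth ladders, the following hold.*

(i) *$H$ is nonincreasing in $k$ and nondecreasing in $l$. Both $D_1$ and $D_2$ are nonnegative.*

(ii) *Every outcome $(k,l)$ satisfies the balance equation*
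$$
P_k(a)\tilde P_l(b)=\nu(k,l)-\{D_1(k,l)-D_1(k,l+1)\}-\{D_2(k,l)-D_2(k+1,l)\}. \tag{7}
$$

(iii) *For every upper set $\mathcal R$, we have $\Pr\{(X_1,X_2)\in\mathcal R\}\le\sum_{(k,l)\in\mathcal R}\nu(k,l)$.*

**Remark 3.** Equation (7) says that $\nu$ arises from the sampling distribution by moving mass upward between neighboring outcomes. Interlacing is what fixes the direction of this movement.

## 3. Joint quantile path and its construction

### 3.1. Quantile paths

Consider $m$ independent samples with smooth ladders and outcomes $0,\dots,N_i$. Fix their parameters, and put
$$
\theta=\sum_i\theta_i,\qquad S(x)=\sum_iL_{i,x_i},\qquad p(x)=\Pr\{S(x)\le\theta\}.
$$
The function $p$ is nonincreasing in each coordinate, and it equals 1 when some coordinate is zero.

A *path* $\Gamma=(x^0,\dots,x^J)$ leads from $(0,\dots,0)$ to $(N_1,\dots,N_m)$, increasing one coordinate by one at each step. With $p(x^{J+1})\equiv0$, its *quantile function* is
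$$
Q_\Gamma(\tau)=x^j\qquad\text{for } 1-p(x^j)\le\tau<1-p(x^{j+1}).
$$
This function is monotone, right-continuous and piecewise constant. Its breakpoints are determined by the melded $p$-values. In analogy with (3),
$$
p\{Q_\Gamma(\tau)\}\ge1-\tau. \tag{8}
$$
A single path visits few of the outcomes, so we use a random one.

**Theorem 1.** *For smooth ladders and any parameter values, there is a random path $\Gamma$ with the following property. If $\tau$ is uniform on $[0,1)$ and independent of $\Gamma$, then*
$$
\Pr(X\in\mathcal R)\le\Pr\{Q_\Gamma(\tau)\in\mathcal R\}\qquad\text{for every upper set }\mathcal R.
$$

**Remark 4.** The law of $\Gamma$ depends on the individual parameters $\theta_i$, including the nuisance directions. The path is thus a device for the proof. It is not needed to compute the interval.

### 3.2. Progressive construction for two samples

Assign to outcome $(k,l)$ the interval
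$$
I(k,l)=\big[H(k+1,l),\,H(k,l+1)\big).
$$
For fixed $j$, the intervals with $k+l=j$ abut in order of increasing $l$. The first starts at 0 and the last ends at 1. Their lengths therefore form a probability distribution on the line $k+l=j$.

For $u\in[0,1)$, let $z_j(u)$ be the $u$th quantile of this distribution, that is, the outcome with $u\in I(k,l)$. Its equality fraction is
$$
\xi_j(u)=\frac{u-H(k+1,l)}{H(k,l+1)-H(k+1,l)}.
$$
These quantiles can be traced progressively. Start at $(0,0)$ with $\tau=0$. At $(k,l)$, compare $\xi_j(u)$ with
$$
\gamma(k,l)=\frac{H(k+1,l+1)-H(k+1,l)}{H(k,l+1)-H(k+1,l)}.
$$
Advance the first sample if $\xi_j(u)<\gamma(k,l)$, and advance the second otherwise. The next breakpoint in $\tau$ is one minus the $p$-value of the new outcome. Thus each atom is split between its two successors in the ratio $\gamma:(1-\gamma)$.

**Lemma 1.** *For each $u$, the sequence $z(u)=(z_0(u),\dots,z_{N+M}(u))$ is a path and follows the rule above. If $U$ and $\tau$ are independent and uniform on $[0,1)$, then*
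$$
\Pr\{Q_{z(U)}(\tau)=(k,l)\}=\nu(k,l).
$$

Together with Proposition 2(iii), this proves Theorem 1 for $m=2$.

### 3.3. Adding one sample at a time

The construction can be iterated, because any path behaves like a single sample.

**Lemma 2.** *Let $\Gamma=(x^0,\dots,x^J)$ be a path, and let $j_0$ be the last index at which some coordinate is zero. Then $S(x^{j_0+1}),\dots,S(x^J)$ are the real-valued cuts of a smooth ladder with outcomes $0,\dots,J-j_0$. If $K$ is the outcome of this ladder at parameter $\theta$, then $x^{j_0+K}$ has the law of $Q_\Gamma(\tau)$ for uniform $\tau$.*

Given a path for the first $m-1$ samples, we merge its ladder with that of sample $m$ by the rule of Section 3.2. Each added sample requires one more uniform variable.

### 3.4. Connections with familiar cases

For $m=1$ there is only one path, and (8) reduces to (3).

For an illustration with $m=2$, take the sum of two Poisson means. These ladders are not smooth, but the formulas can be evaluated directly. Here $P_k=f_{k+1}$, so $D_1$ and $D_2$ vanish. Also, $H(k,l)$ is the Beta$(k,l)$ distribution function at $a/\theta$. The length of $I(k,l)$ is then
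$$
\binom{k+l}{k}(a/\theta)^k(b/\theta)^l .
$$
So $\tau$ determines the Poisson total, and $u$ determines its binomial division between the samples. The general construction extends this factorization to problems in which no statistic plays the role of the total.

## 4. Coverage of melded intervals

### 4.1. Discrete samples

We now drop the smoothness requirement.

**Theorem 2.** *Suppose that each of $m$ independent samples satisfies Assumption 1. Then, for all nonzero $c_1,\dots,c_m$, all parameter values and all $\alpha\in(0,1)$,*
$$
\Pr(\text{lower melded limit}>\varphi)\le\alpha,\qquad
\Pr(\text{upper melded limit}<\varphi)\le\alpha.
$$
*The same holds when some $\theta_i$ is a finite endpoint of its range at which the law of $X_i$ is defined by continuity.*

By Proposition 1, the melded interval therefore has coverage at least $1-2\alpha$, at all sample sizes, for each of the following targets:

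(a) the difference, ratio and odds ratio of two proportions;

(b) any linear combination of proportions, such as a stratified prevalence or a difference in differences;

(c) any product of powers of proportions, such as the reliability of a series system;

(d) any linear combination of Poisson means, or of their logarithms;

(e) the difference and ratio of two survival probabilities under progressive Type II censoring.

The samples need not come from the same family.

**Remark 5.** Theorem 2 provides a valid test of every linear hypothesis, so the coefficients may depend on the value being tested. For example, an assay with sensitivity $\pi_2$ and false positive rate $\pi_3$ has positive rate $\pi_1=\rho\pi_2+(1-\rho)\pi_3$ at prevalence $\rho$. Inverting the melded tests of this relation gives a confidence set for $\rho$ with guaranteed coverage.

### 4.2. Normal means

Suppose that sample $i$ consists of $n_i\ge2$ normal observations, with mean $\theta_i$ and unknown variance $\sigma_i^2$. Let $\bar Y_i$ and $s_i^2$ be the sample mean and variance. The $t$ interval is represented by $\bar Y_i+s_iT_i/\sqrt{n_i}$, where $T_i$ is Student's $t$ with $n_i-1$ degrees of freedom. The melded interval for $\varphi=\sum_ic_i\theta_i$ uses the quantiles of
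$$
\sum_ic_i\big(\bar Y_i+s_iT_i/\sqrt{n_i}\big),
$$
with independent $T_i$. For the difference of two means, this is the Behrens–Fisher interval.

**Theorem 3.** *For all $m$, all sample sizes $n_i\ge2$, all variances and all $\alpha\in(0,1/2)$, each limit of this interval errs with probability at most $\alpha$.*

There are no atoms in this case, and Theorem 1 is not needed. The proof bounds the $p$-value from below by a uniform variable, using the inequality of arithmetic and geometric means.

### 4.3. Medians

For a continuous sample $Y_1,\dots,Y_n$, the sign-test interval for the median is represented by the order statistics $Y_{(K)}$ and $Y_{(K+1)}$. Here $K$ is Binomial$(n,1/2)$, $Y_{(0)}=-\infty$ and $Y_{(n+1)}=\infty$. This interval is valid for every distribution.

Let $Y'_1,\dots,Y'_n$ be a second sample, and let $K'$ be an independent copy of $K$. The lower melded limit for the first median minus the second is an $\alpha$th quantile of $Y_{(K)}-Y'_{(K'+1)}$.

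**Theorem 4.** *Let $0<\alpha<1$ and $\alpha'<\alpha\{1+\log(1/\alpha)\}$. Then there are a sample size $n$ and a constant $\kappa>0$ with the following property. If the two samples are drawn from the laws of $e^{\kappa Z}-1$ and $1-e^{-\kappa Z}$, with $Z$ standard normal, then the lower melded limit exceeds the true difference of medians with probability greater than $\alpha'$.*

At $\alpha=0.025$ the bound is about $0.117$. The conjecture is therefore false in its unrestricted form, even for smooth unimodal distributions.

**Remark 6.** The constant $\kappa$ depends on $n$. Theorem 4 does not conflict with asymptotic correctness at fixed regular distributions.

## 5. Discussion

On the probability scale, the question of coverage becomes a local one. The balance equation (7) concerns a single outcome and its neighbors, and the sign of its remainder terms is decided by one-sample likelihood ratios. This explains why the number of samples, their sizes and the coefficients play no role in Theorem 2.

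Some restriction on the procedures or on the target is unavoidable. In the example behind Theorem 4, the melded $p$-value is close to a product of two independent $p$-values. Such failures are familiar when confidence distributions are integrated over nonlinear hypotheses [Balch, Martin and Ferson (2019)]. Interlacing is sufficient for validity, but we do not claim that it is necessary.

Two neighboring questions are not settled here. The first concerns the beta product procedure under general independent censoring. Its one-sample coverage is itself conjectural, and our argument does not reach it. The numbers at risk then depend on earlier failures, so the stages are not independent ladders. The second concerns the gamma intervals of Fay and Feuer (1997) for weighted Poisson sums. These approximate a weighted sum of gamma variables by a single gamma variable, whereas Theorem 2 requires the exact distributions in (2).

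## Appendix A: Proof of Proposition 1

We use the standard facts that convolutions and distribution functions of log-concave densities are log-concave [Prékopa (1973)]. We also use the following composition rule [Karlin (1968)]. If $h$ is a log-concave density and $\mu\preceq\mu'$, then
$$
\mu*h\preceq\mu'*h. \tag{9}
$$
Indeed, for $s<t$, the difference $(\mu*h)(s)(\mu'*h)(t)-(\mu'*h)(s)(\mu*h)(t)$ equals
$$
\iint_{x<y}\{h(s-x)h(t-y)-h(s-y)h(t-x)\}\,(\mu\otimes\mu'-\mu'\otimes\mu)(dx,dy).
$$
The expression in braces is nonnegative by log-concavity.

In all the examples, a cut that is a finite constant lies at an endpoint of $\Theta$, and the adjacent gap vanishes beyond that endpoint. The relation in (4) that involves such a point mass is then automatic. It remains to check the relations that involve densities.

**(i)** Let $\theta=\psi(\pi)$. Differentiating the binomial tail gives
$$
\frac{P_k}{f_k}=\frac{\pi\psi'(\pi)}{k}\quad(1\le k\le n),\qquad
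\frac{f_{k+1}}{P_k}=\frac{n-k}{(1-\pi)\psi'(\pi)}\quad(0\le k<n).
$$
The table shows that both ratios are nondecreasing and that $f_k$ is log-concave.

| $\psi(\pi)$ | $\pi\psi'(\pi)$ | $1/\{(1-\pi)\psi'(\pi)\}$ | $f_k(s)$, up to a constant |
|---|---|---|---|
| $\pi$ | $\pi$ | $1/(1-\pi)$ | $s^{k-1}(1-s)^{n-k}$ |
| $\log\pi$ | $1$ | $\pi/(1-\pi)$ | $e^{ks}(1-e^s)^{n-k}$ |
| $-\log(1-\pi)$ | $\pi/(1-\pi)$ | $1$ | $(1-e^{-s})^{k-1}e^{-(n-k+1)s}$ |
| $\log\{\pi/(1-\pi)\}$ | $1/(1-\pi)$ | $\pi$ | $e^{ks}(1+e^s)^{-n-1}$ |

**(ii)** With $\theta=\psi(\lambda)$, we have $P_k/f_k=\lambda\psi'(\lambda)/k$ and $f_{k+1}/P_k=1/\psi'(\lambda)$. Both ratios are nondecreasing for the identity and for the logarithm. The corresponding densities are proportional to $s^{k-1}e^{-s}$ and $\exp(ks-e^s)$, which are log-concave.

**(iii)** Let $y_1>\cdots>y_N\ge1$ be the prescribed numbers at risk just before the successive failures. On the cumulative hazard scale,
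$$
L_0=0,\qquad L_k=\sum_{j\le k}E_j/y_j\quad(1\le k\le N),\qquad L_{N+1}=\infty,
$$
where the $E_j$ are independent standard exponentials [Balakrishnan and Aggarwala (2000)]. The densities $f_k$ are log-concave, and $P_k=f_{k+1}/y_{k+1}$ for $k<N$. A point mass at zero precedes an exponential density in the order $\preceq$, so (9) gives $f_k\preceq f_{k+1}$. This proves (4).

Now pass to the scale $\pi=1-e^{-s}$, and let $g_k$ be the density of the $k$th cut on this scale. Factoring $e^{-y_ks}$ out of the convolution that defines $f_k$ gives
$$
g_k(\pi)\propto(1-\pi)^{y_k-1}h_k(\pi).
$$
Here $h_1=1$. For $k>1$, $h_k$ is the distribution function, on the $\pi$ scale, of the $(k-1)$th cut for the scheme $y_1-y_k>\cdots>y_{k-1}-y_k\ge1$. Induction on $k$, over all schemes at once, shows that $h_k$ and $g_k$ are log-concave.

For $k<N$, the ratio $g_{k+1}/P_k=y_{k+1}/(1-\pi)$ is increasing. For $1\le k<N$, we have
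$$
P_k(\pi)=\int_0^\pi\Big(\frac{1-\pi}{1-z}\Big)^{y_{k+1}}g_k(z)\,dz,
$$
and hence
$$
\frac{P_k(\pi)}{g_k(\pi)}=\int_0^\pi\Big(1+\frac{w}{1-\pi}\Big)^{y_k-y_{k+1}-1}\frac{h_k(\pi-w)}{h_k(\pi)}\,dw.
$$
The exponent is nonnegative and $h_k$ is log-concave, so this ratio is nondecreasing in $\pi$. Finally, on $(0,1)$ the gap $P_N$ is the distribution function of $g_N$. Therefore $P_N/g_N$ is nondecreasing by log-concavity. ∎

## Appendix B: Proof of Proposition 2

For a positive integrable function $w$, write
$$
\langle w\rangle=\int_{-\infty}^aw\Big/\int_{-\infty}^\infty w.
$$
If $w_2/w_1$ is nondecreasing, then $\langle w_2\rangle\le\langle w_1\rangle$.

**(i)** By (5), the ratio $f_{k+1}(s)/f_k(s)$ is nondecreasing in $s$, and $\tilde f_{l+1}(\theta-s)/\tilde f_l(\theta-s)$ is nonincreasing in $s$. This gives the monotonicity of $H$ in the interior. The border values 0 and 1 preserve it.

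The term $D_1(k,l)$ vanishes for $l=0$ and $l=M+1$. For $k=N$ it equals $A(N,l)\ge0$. In the remaining cases $f_{k+1}/P_k$ is nondecreasing, so
$$
\frac{A(k,l)}{\bar A(k,l)}=\langle P_k\,\tilde f_l(\theta-\cdot)\rangle\ge\langle f_{k+1}\,\tilde f_l(\theta-\cdot)\rangle=H(k+1,l).
$$

Similarly, $D_2(k,l)$ vanishes for $k=0$ and $k=N+1$. For $l=M$ it equals $\bar B(k,M)-B(k,M)\ge0$. In the remaining cases $\tilde P_l(\theta-s)/\tilde f_{l+1}(\theta-s)$ is nondecreasing in $s$, so $B(k,l)/\bar B(k,l)\le H(k,l+1)$.

**(ii)** Fix an outcome $(k,l)$. We use subscripts for shifts, so that $H_{10}=H(k+1,l)$, $A_{01}=A(k,l+1)$, and so on. The product rule gives
$$
\frac{d}{ds}\{P_k(s)\tilde P_l(\theta-s)\}
=(f_k-f_{k+1})(s)\,\tilde P_l(\theta-s)-P_k(s)\,(\tilde f_l-\tilde f_{l+1})(\theta-s).
$$
As $s\to-\infty$, the product in braces tends to $e_-=\mathbf 1\{(k,l)=(0,M)\}$. As $s\to\infty$, it tends to $e_+=\mathbf 1\{(k,l)=(N,0)\}$. Integrating up to $a$, and then over the whole line, we obtain
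$$
P_k(a)\tilde P_l(b)=e_-+B_{00}-B_{10}-A_{00}+A_{01}, \tag{10}
$$
$$
e_+-e_-=\bar B_{00}-\bar B_{10}-\bar A_{00}+\bar A_{01}. \tag{11}
$$
Substitute the definitions of $D_1$ and $D_2$ into (10). The result is (7), with $\nu(k,l)$ replaced by
$$
e_-+H_{01}\bar B_{00}-H_{10}\bar A_{00}+H_{11}(\bar A_{01}-\bar B_{10}).
$$
By (11), this expression equals
$$
(H_{11}-H_{10})\bar A_{00}+(H_{01}-H_{11})\bar B_{00}+e_-(1-H_{11})+e_+H_{11}.
$$
The last two terms vanish, because $H(1,M+1)=1$ and $H(N+1,1)=0$. What remains is $\nu(k,l)$.

**(iii)** Sum (7) over $\mathcal R$. A nonempty column of $\mathcal R$ has the form $\{(k,l):l_k\le l\le M\}$. Since $D_1(k,M+1)=0$, the differences of $D_1$ along this column add up to $D_1(k,l_k)\ge0$. In the same way, since $D_2(N+1,l)=0$, the differences of $D_2$ along each nonempty row have a nonnegative sum. Both sums enter (7) with a minus sign. ∎

## Appendix C: Proof of Lemmas 1 and 2 and Theorem 1

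**Lemma 1.** Let $(k,l)\ne(N,M)$. By Proposition 2(i), the point $H_{11}$ divides $I(k,l)$ into two pieces, $[H_{10},H_{11})$ and $[H_{11},H_{01})$.

The first piece is empty if $k=N$, and otherwise it is contained in $I(k+1,l)$. The second piece is empty if $l=M$, and otherwise it is contained in $I(k,l+1)$. Hence $z(u)$ is a path, and it follows the stated rule.

With probability $H_{11}-H_{10}$, the path $z(U)$ contains the step from $(k,l)$ to $(k+1,l)$. Its quantile function then stays at $(k,l)$ for a $\tau$-interval of length $p(k,l)-p(k+1,l)$. This length equals $\bar A(k,l)$. For $l\ge1$ this is (6), and for $l=0$ both quantities are zero.

Likewise, with probability $H_{01}-H_{11}$, the path contains the step to $(k,l+1)$, and the length is then $\bar B(k,l)$. Adding the two contributions gives $\nu(k,l)$.

Every path ends at $(N,M)$, where its quantile function stays for length $p(N,M)=\bar B(N,M)$. At that outcome $H_{10}=H_{11}=0$ and $H_{01}=1$, so this length is again $\nu(N,M)$. ∎

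**Lemma 2.** We have $j_0<J$, since every $N_i\ge1$. For $j>j_0$, the density of $S(x^j)$ is a convolution of positive log-concave densities. It is therefore positive and log-concave.

Suppose that $j_0<j<J$, and that the step from $x^j$ raises coordinate $i$ from $k$ to $k+1$. Let $h$ be the density of the sum of the other summands of $S(x^j)$; if $m=1$, omit $h$. The two cuts have densities $f_{i,k}*h$ and $f_{i,k+1}*h$. Their gap is $P_{i,k}*h$, which is positive. By (9),
$$
f_{i,k}*h\preceq P_{i,k}*h\preceq f_{i,k+1}*h.
$$
So the ladder is smooth.

At parameter $\theta$, its outcome $k$ has probability $p(x^{j_0+k})-p(x^{j_0+k+1})$. This is the length of the interval on which $Q_\Gamma=x^{j_0+k}$. For $j<j_0$, the corresponding interval is empty, because $p(x^j)=p(x^{j+1})=1$. ∎

**Theorem 1.** We use induction on $m$. For $m=1$, the variable $Q_\Gamma(\tau)$ has the law of $X$.

For $m>1$, let $\Gamma'$ be the random path for the first $m-1$ samples, whose parameter sum is $a=\theta_1+\cdots+\theta_{m-1}$. Let $\tau'$ be uniform, and take $\Gamma'$, $\tau'$ and $X_m$ independent. The sections of an upper set are upper. Conditioning on $X_m$ therefore gives
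$$
\Pr(X\in\mathcal R)\le\Pr\{(Q_{\Gamma'}(\tau'),X_m)\in\mathcal R\}. \tag{12}
$$

Now condition on $\Gamma'=(x^0,\dots,x^J)$. By Lemma 2, $Q_{\Gamma'}(\tau')$ has the law of $x^{j_0+K}$, where $K$ is the outcome of a smooth ladder at parameter $a$. The set
$$
\mathcal R'=\{(k,l):(x^{j_0+k},l)\in\mathcal R\}
$$
is upper. Apply Proposition 2(iii) and Lemma 1 to this ladder and that of sample $m$, with $b=\theta_m$. They give
$$
\Pr\{(K,X_m)\in\mathcal R'\}\le\Pr\{Q_{z(U)}(\tau)\in\mathcal R'\}, \tag{13}
$$
where the path $z(U)$ does not depend on $\mathcal R$.

Define $\Gamma$ as follows. It first runs through $(x^0,0),\dots,(x^{j_0},0)$. It then follows $z(U)$, with $(k,l)$ read as $(x^{j_0+k},l)$. The two-sample $p$-value of $(k,l)$ equals $p(x^{j_0+k},l)$, and the initial part of $\Gamma$ has $p=1$ throughout. Hence the right-hand side of (13) is the conditional probability that $Q_\Gamma(\tau)\in\mathcal R$. Averaging over $\Gamma'$ and using (12) completes the induction. ∎

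## Appendix D: Proof of Theorem 2

By Remark 2, we may take all $c_i=1$ and treat only the lower limit. Write $\theta=\sum_i\theta_i$ and $p(x)=\Pr\{S^-(x)\le\theta\}$. If an $\alpha$th quantile of $S^-(x)$ exceeds $\theta$, then $p(x)\le\alpha$. It therefore suffices to prove that
$$
\Pr\{p(X)\le\alpha\}\le\alpha\qquad\text{for all }\alpha\in(0,1). \tag{14}
$$

*Smooth ladders.* The set $\{x:p(x)\le\alpha\}$ is upper. By Theorem 1 and (8),
$$
\Pr\{p(X)\le\alpha\}\le\Pr[p\{Q_\Gamma(\tau)\}\le\alpha]\le\Pr(1-\tau\le\alpha)=\alpha.
$$

*General ladders.* Let $\mathcal R_0$ be a finite set of outcomes on which $p\le\alpha$. For $x\in\mathcal R_0$, every $L_{i,x_i}$ is real-valued, since a cut equal to $-\infty$ would give $p(x)=1$.

For each sample $i$, retain a finite block of consecutive real-valued cuts. Choose the block so that, for every $x\in\mathcal R_0$, it contains $L_{i,x_i}$ and also contains $L_{i,x_i+1}$ unless that cut is $+\infty$. Add a normal variable with mean 0 and variance $\varepsilon^2$ to each retained cut. Then append end cuts at $-\infty$ and $+\infty$.

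The new densities are positive and log-concave. The gap between two retained cuts is the old gap convolved with the normal density, so it is positive, and (4) is preserved by (9). Thus the new ladders are smooth.

Keep the original labels of the outcomes. Denote the new outcome vector by $X^\varepsilon$ and the new $p$-value by $p^\varepsilon$. Each $F_{i,k}$ is continuous at $\theta_i$, and the half-line $(-\infty,\theta]$ is closed. Hence, for $x\in\mathcal R_0$,
$$
\lim_{\varepsilon\downarrow0}\Pr(X^\varepsilon=x)=\Pr(X=x),\qquad
\limsup_{\varepsilon\downarrow0}p^\varepsilon(x)\le p(x)\le\alpha.
$$
Fix $\delta\in(0,1-\alpha)$. For small $\varepsilon$, we have $p^\varepsilon\le\alpha+\delta$ on $\mathcal R_0$. The smooth case then gives $\Pr(X^\varepsilon\in\mathcal R_0)\le\alpha+\delta$. Let $\varepsilon\downarrow0$, then let $\delta\downarrow0$, and finally let $\mathcal R_0$ increase to $\{p\le\alpha\}$. This proves (14).

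*Endpoint parameters.* Approach the parameter vector by interior values. For fixed $x$, the $p$-value is upper semicontinuous in $\theta$, and the probability of $x$ converges. The same argument with $\mathcal R_0$ and $\delta$ gives (14). ∎

## Appendix E: Proof of Theorems 3 and 4

**Theorem 3.** Put $v_i=c_i^2\sigma_i^2/n_i$, $v=\sum_iv_i$ and $\lambda_i=v_i/v$. Let
$$
Z=v^{-1/2}\sum_ic_i(\bar Y_i-\theta_i),\qquad W_i=s_i^2/\sigma_i^2.
$$
These variables are independent, and $Z$ is standard normal. Let $(Z^*,W_1^*,\dots,W_m^*)$ be an independent copy, and write $\Pr^*$ for probability given the data.

Each $T_i$ is distributed as a standard normal variable divided by $\sqrt{W_i^*}$. Hence, given the data, $\sum_ic_is_iT_i/\sqrt{n_i}$ has the law of
$$
Z^*\Big(v\sum_i\lambda_iW_i/W_i^*\Big)^{1/2}.
$$
This law is symmetric and has a positive density. The interval therefore misses $\varphi$ exactly when
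$$
p\equiv\Pr\nolimits^*\Big(Z^{*2}\sum_i\lambda_iW_i/W_i^*\ge Z^2\Big)<2\alpha.
$$
The inequality of arithmetic and geometric means gives $\sum_i\lambda_iW_i/W_i^*\ge\prod_i(W_i/W_i^*)^{\lambda_i}$. Consequently,
$$
p\ge\Pr\nolimits^*(V^*\ge V),\qquad\text{where}\quad
V=\frac{Z^2}{\prod_iW_i^{\lambda_i}},\quad V^*=\frac{Z^{*2}}{\prod_i(W_i^*)^{\lambda_i}}.
$$
The variables $V$ and $V^*$ are independent and have the same continuous law. So $\Pr^*(V^*\ge V)$ is uniform on $(0,1)$, and $\Pr(p<2\alpha)\le2\alpha$.

The sign of $Z$ is symmetric and independent of $p$, and it determines which limit errs. Each limit therefore errs with probability at most $\alpha$. ∎

**Theorem 4.** Write $Y_i=e^{\kappa Z_i}-1$ and $Y_i'=1-e^{-\kappa Z_i'}$, where the $Z_i$ and $Z_i'$ are independent standard normals. Both medians are zero.

Let $C$ and $C'$ be the numbers of negative observations in the two samples. They are independent Binomial$(n,1/2)$ variables and do not depend on $\kappa$. Let $G_n$ be their distribution function.

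Let $\mathcal E$ be the event that all $2n$ normal variables exceed $(\log2)/\kappa$ in absolute value. For fixed $n$, we have $\Pr(\mathcal E)\to1$ as $\kappa\to\infty$. On $\mathcal E$, the observations are ordered as follows:
$$
\text{negative }Y'<-1<\text{negative }Y<0<\text{positive }Y'<1<\text{positive }Y.
$$
So, on $\mathcal E$, the inequality $Y_{(K)}\le Y'_{(K'+1)}$ requires $K=0$, or $K'=n$, or $Y_{(K)}<0<Y'_{(K'+1)}$. The last event is $\{K\le C,\ K'\ge C'\}$. Therefore, on $\mathcal E$,
$$
\Pr\nolimits^*\{Y_{(K)}-Y'_{(K'+1)}\le0\}\le R_n\equiv G_n(C)\{1-G_n(C'-1)\}+2^{1-n}.
$$
If $\mathcal E$ occurs and $R_n<\alpha$, then every $\alpha$th quantile of $Y_{(K)}-Y'_{(K'+1)}$ is positive, and the lower limit errs.

The largest binomial atom tends to zero as $n\to\infty$. Hence $R_n$ converges in law to the product of two independent uniform variables, and
$$
\Pr(R_n<\alpha)\to\alpha\{1+\log(1/\alpha)\}.
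$$
Choose $n$ so that $\Pr(R_n<\alpha)>\alpha'$. Then choose $\kappa$ so large that $\Pr(\{R_n<\alpha\}\cap\mathcal E)>\alpha'$. ∎

## References

Altham, P. M. E. (1969). Exact Bayesian analysis of a 2×2 contingency table, and Fisher's "exact" significance test. *J. Roy. Statist. Soc. Ser. B* **31** 261–269.

Balakrishnan, N. and Aggarwala, R. (2000). *Progressive Censoring: Theory, Methods, and Applications*. Birkhäuser, Boston.

Balch, M. S., Martin, R. and Ferson, S. (2019). Satellite conjunction analysis and the false confidence theorem. *Proc. R. Soc. A* **475** 20180565.

Bayer, D. M., Fay, M. P. and Graubard, B. I. (2023). Confidence intervals for prevalence estimates from complex surveys with imperfect assays. *Stat. Med.* **42** 1822–1867.

Behrens, W. U. (1929). Ein Beitrag zur Fehlerberechnung bei wenigen Beobachtungen. *Landwirtschaftliche Jahrbücher* **68** 807–837.

Buehler, R. J. (1957). Confidence intervals for the product of two binomial parameters. *J. Amer. Statist. Assoc.* **52** 482–493.

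Chan, I. S. F. and Zhang, Z. (1999). Test-based exact confidence intervals for the difference of two binomial proportions. *Biometrics* **55** 1202–1209.

Clopper, C. J. and Pearson, E. S. (1934). The use of confidence or fiducial limits illustrated in the case of the binomial. *Biometrika* **26** 404–413.

Fay, M. P., Brittain, E. H. and Proschan, M. A. (2013). Pointwise confidence intervals for a survival distribution with small samples or heavy censoring. *Biostatistics* **14** 723–736.

Fay, M. P. and Feuer, E. J. (1997). Confidence intervals for directly standardized rates: A method based on the gamma distribution. *Stat. Med.* **16** 791–801.

Fay, M. P. and Hunsberger, S. A. (2021). Practical valid inferences for the two-sample binomial problem. *Stat. Surv.* **15** 72–110.

Fay, M. P., Proschan, M. A. and Brittain, E. (2015). Combining one-sample confidence procedures for inference in the two-sample case. *Biometrics* **71** 146–156.

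Fisher, R. A. (1935). The fiducial argument in statistical inference. *Ann. Eugenics* **6** 391–398.

Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. *Math. Methods Statist.* **14** 451–467.

Huang, Y. (2010). Quantile calculus and censored regression. *Ann. Statist.* **38** 1607–1637.

Karlin, S. (1968). *Total Positivity*, Vol. I. Stanford Univ. Press, Stanford, CA.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

Robinson, G. K. (1976). Properties of Student's $t$ and of the Behrens–Fisher solution to the two means problem. *Ann. Statist.* **4** 963–971.

Stevens, W. L. (1950). Fiducial limits of the parameter of a discontinuous distribution. *Biometrika* **37** 117–129.

Tang, S. and Tsui, K.-W. (2007). Distributional properties for the generalized $p$-value for the Behrens–Fisher problem. *Statist. Probab. Lett.* **77** 1–8.

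Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. Preprint. (Cited from memory for the idea of calibrated chains; no proof above relies on it.)
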